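\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\def\bP{{\mathbb P}}\def\bC{{\mathbb C}}\def\bQ{{\mathbb Q}}\def\bF{{\mathbb F}}
\def\fA{{\mathfrak A}}\def\fS{{\mathfrak S}}\def\fD{{\mathfrak D}}
\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}\def\cP{{\mathcal P}}\def\cY{{\mathcal Y}}
\def\Aut{\operatorname{Aut}}\def\Pic{\operatorname{Pic}}\def\mult{\operatorname{mult}}
\def\SL{\mathsf{SL}}\def\GL{\mathsf{GL}}\def\PGL{\mathsf{PGL}}
\def\SO{\mathsf{SO}}\def\OO{\mathsf{O}}
\def\st{\mathrm{st}}\def\ns{\mathrm{ns}}

\begin{document}
\title[Finite groups acting on quadric threefolds]{Solid and linearizable actions of finite groups on quadric threefolds}
\author{Claude}
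\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite groups $G$ for which a smooth quadric threefold is $G$-solid, and for each of them all $G$-Mori fibre spaces birational to the quadric. We also decide projective linearizability for every finite group that normalizes no maximal torus, in particular for every non-solvable group.
\end{abstract}
\maketitle

\section{Introduction}

A faithful action of a finite group $G$ on a complex rational variety $X$ defines a conjugacy class in a Cremona group. Two basic questions about this class are whether the action is \emph{projectively linearizable}, that is, birational to a regular action on a projective space, and whether $X$ is \emph{$G$-solid}, that is, not $G$-birational to a $G$-Mori fibre space over a base of positive dimension. For surfaces, both have been answered \cite{PSY,Pi}. Among threefolds, the solid actions are known for $\bP^3$ \cite{CSa} and $(\bP^1)^3$ \cite{St}, and the birationally rigid ones for cubics \cite{CKM}.

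This paper concerns the smooth quadric
$$
X=\{x_0^2+x_1^2+x_2^2+x_3^2+x_4^2=0\}\subset\bP^4.
$$
It is birationally superrigid for $\fA_6$ \cite{CS14}, and solid for $\fS_5$ permuting the coordinates \cite{CSZ}. Pinardin and Zhang \cite{PZ} found all Mori fibre spaces birational to $X$ for the two fixed-point free actions of $\fA_5$. They deduced that for $\fA_5$ and $\fS_5$, solidity, non-linearizability and the absence of fixed points are equivalent. Other non-linearizable actions appear in \cite{TYZ}. Stable linearizability was studied in \cite{HT} and settled in \cite[Theorem 4.1]{CTZ}: it holds exactly when every abelian subgroup has a fixed point.

We allow $G$ to be any finite subgroup of $\Aut(X)$. As in \cite{PZ}, $G$-birational maps are equivariant up to an automorphism of $G$. The following subgroups play a special role, where $C_2^4$ is the group of all sign changes:
\begin{enumerate}
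\item the \emph{standard} groups $\fA_5^\st\subset\fS_5^\st$, which permute the coordinates;
\item the \emph{nonstandard} groups $\fA_5^\ns\subset\fS_5^\ns$, which act irreducibly on $\bC^5$;
\item $G_{96}=C_2^3\rtimes\fA_4$, generated by the even sign changes and the even permutations of $x_1,\dots,x_4$;
\item $G_{320}=C_2^4\rtimes F_{20}$, where $F_{20}=C_5\rtimes C_4\subset\fS_5^\st$.
\end{enumerate}

\begin{theo}\label{theo:solid}
For a finite subgroup $G\subset\Aut(X)$, the following are equivalent:
\begin{enumerate}
\item $X$ is $G$-solid;
\item $G$ contains a conjugate of $\fA_5^\st$, $\fA_5^\ns$, $G_{96}$ or $G_{320}$;
\item $G$ normalizes no nontrivial torus in $\Aut(X)$, and is not conjugate to $C_2^4\rtimes C_5$ or $C_2^4\rtimes\fD_5$.
\end{enumerate}
\end{theo}

Let $Y_1$ and $Y_2$ be the cubic threefolds of \cite{PZ}, with five singular points of type $\mathsf A_1$ and $\mathsf A_2$ respectively.

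\begin{theo}\label{theo:pliability}
If $X$ is $G$-solid, then it is $G$-birationally superrigid, with exactly four exceptions up to conjugation.
\begin{enumerate}
\item For $G=\fA_5^\st$ or $\fS_5^\st$, the $G$-Mori fibre spaces birational to $X$ are $X$ and $Y_1$.
\item For $G=\fA_5^\ns$, they are $X$ and $Y_2$.
\item For $G=\fS_5^\ns$, the quadric is $G$-birationally rigid but not superrigid.
\end{enumerate}
\end{theo}

Items (1) and (2) are \cite[Theorems 1.1 and 1.2]{PZ} and \cite[Theorem 3.1]{CSZ}, and we quote them. Item (3) corrects \cite[Theorem 1.3]{PZ}, which also lists $Y_2$. Odd permutations exchange the two $\fA_5^\ns$-orbits of length five, so the Cremona map to $Y_2$ is not $\fS_5$-equivariant.

\begin{theo}\label{theo:lin}
Let $G\subset\Aut(X)$ be a finite subgroup that normalizes no maximal torus. Its action is projectively linearizable if and only if $X$ contains a $G$-invariant point or line, or $G\simeq\GL_2(\bF_3)$.
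\end{theo}

The normalizer of a maximal torus of $\Aut(X)$ is solvable, which gives:

\begin{coro}
A faithful action of a finite non-solvable group on $X$ is projectively linearizable if and only if it preserves a point or a line in $X$.
\end{coro}

The hardest case of Theorem~\ref{theo:lin} is that of the fixed-point free actions of $\fS_4$, which are stably linearizable and not solid. Following an idea of Cavenaghi, Katzarkov and Kontsevich \cite{CKK}, we combine a count of fixed points with equivariant atoms. The new ingredient is to use the atoms of an auxiliary fourfold as well. For groups normalizing a maximal torus, we do not settle linearizability.

Section~\ref{sect:prelim} collects the tools, and Section~\ref{sect:groups} sorts the finite subgroups of $\Aut(X)$ into seven types. Sections~\ref{sect:96}--\ref{sect:A5} treat the solid actions, by the method of \cite{CSZ,PZ}. Sections~\ref{sect:S4} and~\ref{sect:torus} treat the remaining cases of Theorem~\ref{theo:lin}. The proofs are assembled in Section~\ref{sect:proof}.

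\section{Preliminaries}\label{sect:prelim}

Let $H$ be the hyperplane class. A \emph{$G$-pair} is a log pair $(X,D)$ with $D=\lambda\cM\sim_\bQ3H$, where $\cM$ is a non-empty mobile $G$-invariant linear system. By the Noether--Fano inequality \cite[Theorems 3.2.6 and 3.3.1]{CS}, $X$ is $G$-birationally superrigid if every $G$-pair is canonical. It is $G$-birationally rigid if every $\cM$ gives a canonical $G$-pair after applying a suitable $G$-birational self-map.

An irreducible curve is a non-canonical center exactly when $D$ has multiplicity greater than $1$ along it. Since $H\cdot D^2=18$, these curves have total degree at most $17$. The argument for the next lemma is taken from \cite{CSZ,PZ}.

\begin{lemm}\label{lemm:nadel}
Let a point $P$ be a non-canonical center of a $G$-pair. If no $G$-invariant curve of degree at most $10$ contains $P$, then the orbit of $P$ has length at most $14$.
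\end{lemm}
\begin{proof}
By \cite[Remark 3.6]{CSZ}, the pair $(X,cD)$ is not log-canonical at $P$ for some $c<\frac32$. Let $C$ be the union of the curves in its non-klt locus. The pair $(X,\frac32D)$ is not log-canonical along $C$, so Corti's inequality \cite[Theorem 3.1]{Co} gives $4\deg C<\frac94\cdot18$. Hence $\deg C\le10$, and the points of the orbit are isolated in the non-klt locus. As $2H-K_X-cD$ is ample, Nadel vanishing bounds their number by $h^0(\cO_X(2))=14$.
\end{proof}

\begin{lemm}[{\cite{ACPS}, see \cite[Lemma 8.3]{PZ}}]\label{lemm:mult}
If a point $P$ is a non-canonical center of a $G$-pair and its stabilizer acts irreducibly on $T_PX$, then $\mult_PD>2$.
\end{lemm}

This applies whenever the stabilizer contains $\fA_4$.

\begin{lemm}\label{lemm:six}
Let $X\to\bP^3$ be the projection from a point outside $X$. Take three non-collinear points of $\bP^3$ outside the branch quadric. Then $\mult_PD\le2$ for at least one of their six preimages $P$.
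\end{lemm}
\begin{proof}
The preimage $\Gamma$ of a general conic through the three points has degree $4$, and none of its components lies in the base locus of $\cM$. So the six multiplicities add up to at most $D\cdot\Gamma=12$.
\end{proof}

We turn to linearizability. The bundle $\cO_X(1)$ is linearized, and the Amitsur group is an equivariant birational invariant \cite[Section 6]{BCDP}. Thus a projectively linearizable action on $X$ is birational to $\bP(W)$ for a four-dimensional representation $W$ of $G$ itself, and we simply call it \emph{linearizable}. In that case every abelian subgroup of $G$ fixes a point of $X$ \cite[Appendix]{RY}. The following constructions are standard.

\begin{lemm}\label{lemm:line}
If $G$ preserves a point or a line in $X$, then its action is linearizable.
\end{lemm}
\begin{proof}
In the first case, project from the point. If the line is $\bP(U)$, then $\bP^4=\bP(U\oplus U^*\oplus\mathbf1)$ and $G$ acts faithfully on $U$. The chart $\{\langle u,u^*\rangle=1\}$ of $X$ is an equivariant bundle of affine lines over $U\setminus0$. By Hilbert's Theorem 90, it is $G$-birational to $U\times\mathbb A^1$, with trivial action on $\mathbb A^1$.
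\end{proof}

Finally, we recall what we need about atoms. Let a finite group $\Gamma$ act, perhaps non-faithfully, on a connected smooth projective variety $Y$. Consider big quantum multiplication by the Euler vector field on $H^*(Y)$, at a general point of the locus of $\Gamma$-invariant Hodge classes. Its generalized eigenspaces are the \emph{$\Gamma$-equivariant atoms} of $Y$ \cite{KKPY,CKK}. Let $\nu_\Gamma(Y)$ be the number of one-dimensional atoms, that is, of simple eigenvalues. For disconnected $Y$, it is the sum over the invariant components, since the other components give only multiple eigenvalues.

By definition, $\nu_\Gamma(Y)$ depends only on $Y$ and on the action of $\Gamma$ on $H^*(Y)$. It equals $n+1$ for $\bP^n$, equals $4$ for $\bP^1\times\bP^1$ when each ruling is preserved, and vanishes for curves of positive genus. The additivity of equivariant atoms under blowups, which rests on Iritani's theorem \cite{Ir}, gives the following.

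\begin{theo}[{\cite[Section 5.2]{KKPY}, \cite[Section 2]{CKK}; see also \cite[Section 6.1]{Lec}}]\label{theo:atoms}
Let $\widetilde Y\to Y$ be the blowup of a smooth $\Gamma$-invariant subvariety $Z$ of pure codimension $r\ge2$. Then $\nu_\Gamma(\widetilde Y)=\nu_\Gamma(Y)+(r-1)\nu_\Gamma(Z)$.
\end{theo}

This theorem is used only in Section~\ref{sect:S4}. The conjectural orbifold version in \cite{CKK} is not used.

\section{Finite groups acting on the quadric threefold}\label{sect:groups}

The group $\Aut(X)=\OO_5/\pm1\simeq\SO_5$ contains the block diagonal subgroup $\OO_2\times\SO_3$, and the subgroup $\OO_4$ acting on $x_1,\dots,x_4$. Put $Q=X\cap\{x_0=0\}\simeq\bP^1\times\bP^1$ and $z=-1\in\OO_4$. Identify $\bC^4$ with the complexified quaternions, with basis $1,i,j,k$. Then $X\setminus Q\simeq\SL_2$, and $\SO_4=(\SL_2\times\SL_2)/\pm1$ acts by $x\mapsto axb^{-1}$.

For $G\subset\OO_4$, let $G^+=G\cap\SO_4$, and let $\overline G\subset\PGL_2\times\PGL_2$ be the image of $G^+$ in $\Aut(Q)$. Let $L,R$ be the projections of $\overline G$ to the two factors, and $L_0,R_0$ its intersections with them. Then $L/L_0\simeq R/R_0$.

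We call $\fA_4$, $\fS_4$ and $\fA_5$ \emph{polyhedral}. Their proper quotients are among $1,C_2,C_3,\fS_3$, and each of their nontrivial normal subgroups contains a Klein four-group $K$. If $L_0\supset K$, then $z\in G$, since $z$ is the commutator of lifts of two generators of $K$. The group $G_{96}$ is generated by left and right multiplication by $i,j,k$ and by the cyclic permutation of $i,j,k$. So it is the preimage in $\SO_4$ of
$$
\fA_4\times_{C_3}\fA_4=(K\times K)\rtimes C_3 .
$$

The next lemma is a coarse form of classical results, cf.\ \cite{Br,CoS}.

\begin{lemm}\label{lemm:types}
Up to conjugation, every finite subgroup $G\subset\Aut(X)$ has one of the following types:
\begin{itemize}
\item[(I)] $G$ normalizes a maximal torus;
\item[(II)] $G\subset\OO_2\times\SO_3$, with polyhedral image in $\SO_3$;
\item[(III)] $G\subset\SO_4$, with $L$ polyhedral and $R$ cyclic or dihedral;
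\item[(IV)] $G=C_2^4\rtimes F$, with $F\subset\fS_5^\st$ one of $C_5,\fD_5,F_{20},\fA_5,\fS_5$;
\item[(V)] $G\supset G_{96}$;
\item[(VI)] $G\supset\fA_5^\st$;
\item[(VII)] $G=\fA_5^\ns$ or $\fS_5^\ns$.
\end{itemize}
\end{lemm}
\begin{proof}
We may take $G\subset\SO_5(\mathbb R)$. Suppose first that $\bC^5$ is irreducible, and let $N$ be a minimal normal subgroup. If $N$ is abelian, it acts by five distinct conjugate characters. This set is closed under inversion, so one character is real, and hence all are. Thus $G\subset C_2^4\rtimes\fS_5^\st$, with transitive image in $\fS_5$. A $5$-cycle acts irreducibly on $C_2^4$, so $N=C_2^4$ and we have type (IV).

If $N$ is not abelian, it is irreducible and simple, because $5$ is prime. By \cite{Br}, it is $\fA_5$, $\fA_6$, $\mathsf{PSL}_2(\bF_{11})$ or $\mathsf{PSp}_4(\bF_3)$. The five-dimensional irreducible characters of the last two groups are not real. The group $\fA_6$ gives type (VI). The group $\fA_5$ gives type (VII), since $G$ embeds in $\Aut(N)$.

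If $\bC^5$ is reducible, then so is $\mathbb R^5$, and $G$ lies in $\OO_2\times\SO_3$ or in $\OO_4$. The first case gives type (I) or (II). Let $G\subset\OO_4$. If exactly one of $L,R$ is polyhedral, then $G=G^+$ and we have type (III). If neither is, then $L$ and $R$ normalize maximal tori $T_1,T_2$ of the two factors. When there is an element $g\in G\setminus G^+$, we choose $T_2=gT_1g^{-1}$. Then $G$ normalizes $T_1\times T_2$, and we have type (I).

Suppose that $L$ and $R$ are polyhedral. Then $L_0$ and $R_0$ are both nontrivial or both trivial. In the first case, either both contain $\fA_4$, or both equal $K$ and $L/L_0$ contains $C_3$. Either way $\overline G$ contains a conjugate of $\fA_4\times_{C_3}\fA_4$ and $z\in G$, which is type (V).

In the second case, $\overline G$ is the graph of an isomorphism $L\to R$. If this isomorphism is a conjugation in $\PGL_2$, then $\bC^4$ has a three-dimensional irreducible summand under $G^+$. The group $G$ preserves it, and we have type (II). Otherwise $L\simeq\fA_5$, and $\overline G$ is unique up to conjugation. Its preimage is $\fA_5\times\langle z\rangle$, with $\fA_5$ irreducible on $\bC^4$, and we have type (VI).
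\end{proof}

\begin{lemm}\label{lemm:nonsolid}
If $G$ normalizes a nontrivial torus, or $G\subset C_2^4\rtimes\fD_5$, then $X$ is not $G$-solid. This applies in particular to types {\rm(I)--(III)}.
\end{lemm}
\begin{proof}
In the first case, take the rational quotient by the torus. In the second, take the invariant pencil spanned by $\sum\zeta_5^ix_i^2$ and $\sum\zeta_5^{-i}x_i^2$, whose general member is a quartic del Pezzo surface. We obtain an equivariant dominant rational map to a curve or a surface, with rational general fibre. Resolve it and run the relative $G$-minimal model program. Groups of type (II) normalize $\SO_2$, and groups of type (III) normalize a torus in the second factor $\SL_2$.
\end{proof}

\section{The action of the group of order 96}\label{sect:96}

Here $G=G_{96}$ and $(X,D)$ is a $G$-pair.

\begin{prop}\label{prop:96}
The pair $(X,D)$ is canonical.
\end{prop}
\begin{proof}
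Combine Lemmas~\ref{lemm:inQ}, \ref{lemm:curves96} and~\ref{lemm:points96} below.
\end{proof}

Since $\overline G$ is normal in $\fA_4\times\fA_4$, we are free to move $D$ by lifts of elements of $\fA_4\times\fA_4$. We also use the description $\overline G=\bF_4^2\rtimes\bF_4^\times$.

\subsection{Centers inside $Q$}
The stabilizer in $\overline G$ of a point of $Q$ is the intersection of $\overline G$ with a product of two cyclic subgroups of $\fA_4$. So it is $1$, $C_2$, $C_3$ or $C_2\times C_2$, and the orbits in $Q$ have length $48$, $24$, $16$ or $12$.

There is no invariant curve in $Q$ of bidegree $(a,b)$ with $a,b\le2$. Indeed, if $a$ or $b$ equals $1$, then a quaternion group has no eigenvector in $H^0(\cO_Q(a,b))$. Otherwise $K\times K$ acts on this space by distinct nontrivial characters, and $C_3$ fixes none of them.

\begin{lemm}\label{lemm:inQ}
No non-canonical center is contained in $Q$.
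\end{lemm}
\begin{proof}
Otherwise, by inversion of adjunction, $(Q,cD|_Q)$ is not klt for some $c<1$. The curves in its non-klt locus would form an invariant curve of bidegree at most $(2,2)$, so this locus is finite. By Nadel vanishing it has at most $h^0(\cO_Q(1,1))=4$ points, which is less than the length of any orbit.
\end{proof}

\subsection{Invariant curves not contained in $Q$}

\begin{lemm}\label{lemm:curves96}
Let $C\not\subset Q$ be a $G$-irreducible curve. Then $\deg C\ge12$ and $\mult_CD\le1$.
\end{lemm}
\begin{proof}
The degree $C\cdot Q$ is a sum of orbit lengths, which gives the first claim. Suppose that $\mult_CD>1$. Then $\deg C$ is $12$ or $16$, and $C$ meets $Q$ transversally in one orbit, at smooth points of $C$. Let $F$ be the smooth quadric surface $X\cap\{x_4=0\}$.

\emph{Degree $12$.} The stabilizer in $G$ of a point $P\in C\cap Q$ is generated by $(u,1)$ and $(1,v)$, with $u,v\in\{i,j,k\}$. We may assume that $u=v=i$. This group is not cyclic, so some element $g\ne1$ of it acts trivially on $T_PC$, and hence on the component of $C$ through $P$. The element $z=(i,1)^2=(1,i)^2$ acts on $T_PC$ by $-1$. Therefore $g=\pm(i,i)=\pm\mathrm{diag}(1,1,-1,-1)$, and $C$ consists of the six conics $\{x_a=x_b=0\}$ with $1\le a<b\le4$. Three of them lie in $F$, so $\deg(D|_F)>6$. This is a contradiction.

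\emph{Degree $16$.} Since $z\in G$, the curve $C$ is the preimage of a curve $\overline C$ of degree $8$ in $X/\langle z\rangle=\bP^3$. The index of a subgroup of $\overline G$ is $1$, $4$, $16$ or a multiple of $3$. So $\overline C$ is irreducible or consists of four conics.

Suppose that $\overline C$ is irreducible, of geometric genus $g$. It spans $\bP^3$, since $G$ is irreducible on $\bC^4$, so $\overline G$ acts on it faithfully. A quadric containing it would be unique, and would cut out an invariant $(2,2)$-curve on $Q$. Hence $\cO(2)$ pulls back to a line bundle of degree $16$ with at least $10$ sections on the normalization $C'$. By Clifford's theorem this bundle is non-special, so $g\le7$. The Hurwitz formula reads
$$
2g-2=96(h-1)+24a+32b,
$$
where $h$ is the genus of $C'/\overline G$, and $a,b$ count the branch points of order $2$ and $3$. Thus $g=1$ or $5$. The group $C_2^4$ cannot act faithfully on an elliptic curve. If $g=5$, then $b\equiv1\bmod3$ and $b\le3$. The cyclic triple cover $C'/(K\times K)\to C'/\overline G$ then has exactly one branch point, which is impossible.

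So $\overline C$ consists of four conics. The stabilizer of one of them meets $K\times K$ in an $\bF_4$-line $M$. Neither factor $K$ preserves a plane, so we may assume that $M$ is the diagonal. It acts by sign changes and preserves only the coordinate planes. Hence $C$ contains
\begin{align*}
C_4&=X\cap\{x_4=x_1^2+\omega x_2^2+\omega^2x_3^2=0\},\\
C_3&=X\cap\{x_3=x_2^2+\omega x_1^2+\omega^2x_4^2=0\},
\end{align*}
where $\omega^3=1$, and $\omega\ne1$ because $C\not\subset Q$. Write $D|_F=mC_4+\Delta$, with $m>1$ and $\Delta$ effective. The set $C_3\cap F$ consists of four points on a smooth conic, and none of them lies on $C_4$. So $\Delta$ has multiplicity greater than $1$ at each. A general plane section $\Gamma$ of $F$ through two of them gives $2<\Delta\cdot\Gamma=6-4m<2$, a contradiction.
\end{proof}

\subsection{Points outside $Q$}

\begin{lemm}\label{lemm:points96}
No point $P\notin Q$ is a non-canonical center.
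\end{lemm}
\begin{proof}
Otherwise its stabilizer has order at least $7$, by Lemmas~\ref{lemm:nadel} and~\ref{lemm:curves96}. The stabilizer of $P$ in $\SO_4$ projects isomorphically onto each factor $\PGL_2$. So the stabilizer in $G$ embeds in $\fA_4$, and therefore equals $\fA_4$. The orbit of $P$ is then the preimage of four points spanning $\bP^3$. Lemmas~\ref{lemm:mult} and~\ref{lemm:six} give a contradiction.
\end{proof}

\section{The monomial actions}\label{sect:mon}

\begin{prop}\label{prop:mon}
Let $G=C_2^4\rtimes F$, where $F$ is $F_{20}$, $\fA_5$ or $\fS_5$. Then every $G$-pair $(X,D)$ is canonical.
\end{prop}
\begin{proof}
The group $F$ is transitive on the subsets of coordinates of any given size. A point of $X$ with exactly $k$ nonzero coordinates has $k\ge2$, so its orbit has length at least $\binom5k2^{k-1}\ge16$. By Lemma~\ref{lemm:nadel}, it suffices to show that a $G$-irreducible curve $C$ of degree at most $17$ has degree $16$ and satisfies $\mult_CD\le1$.

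The ten coordinate conics have total degree $20$, so no component of $C$ lies in two coordinate hyperplanes. Suppose that each component lies in one. The part of $C$ in $Q$ then has degree at most $3$. A sign change swaps the rulings of $Q$, so this part is a $C_2^4$-invariant plane section. It is thus a coordinate conic, which was excluded.

Consider the quotient by $C_2^4$,
$$
\pi\colon X\to\bP^3=\{y_0+\dots+y_4=0\},\qquad y_i=x_i^2 .
$$
It is \'etale at the generic points of $C$, so $2\deg C=16\deg\pi(C)$. The curve $\pi(C)$ spans $\bP^3$, because $F$ is $2$-transitive. Hence it is a pair of skew lines, and $\deg C=16$. The preimage $\Gamma$ of a general line meeting both has degree $8$, meets $C$ in $32$ points, and has no component in the base locus of $\cM$. Therefore $24=D\cdot\Gamma\ge32\mult_CD$.
\end{proof}

\section{Actions of groups containing $\fA_5$}\label{sect:A5}

\subsection{The standard action}

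\begin{prop}\label{prop:st}
If $G\supset\fA_5^\st$ and $G\not\subset\fS_5^\st$, then every $G$-pair is canonical.
\end{prop}
\begin{proof}
Let $\Sigma_5,\Sigma_5'$ be the $\fA_5^\st$-orbits of the points $[1:1:1:1:\pm2\sqrt{-1}]$. By \cite[Proposition 4.1]{PZ}, the pair is canonical away from $\Sigma_5\cup\Sigma_5'$. These ten points are the preimage of five points spanning $\bP^3$ under the projection from $[1:1:1:1:1]$. By Lemmas~\ref{lemm:mult} and~\ref{lemm:six}, they are not all non-canonical centers.

So if the pair is not canonical, then $G$ preserves one of the two orbits. In coordinates $y_i$ for which this orbit consists of the coordinate points, $X$ is given by $\sum_{i<j}y_iy_j=0$. No non-scalar diagonal matrix preserves this quadric. Hence the stabilizer of the orbit is $\fS_5^\st$, a contradiction.
\end{proof}

\subsection{The nonstandard action}
In this subsection $G=\fS_5^\ns$ and $G_0=\fA_5^\ns$.

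\begin{prop}\label{prop:ns}
The quadric $X$ is $G$-birationally rigid, but not superrigid.
\end{prop}

We quote the following facts from \cite{PZ}.
\begin{itemize}
\item[(a)] The $G_0$-orbits in $X$ of length less than $20$ are $\Sigma_5,\Sigma_5',\Sigma_{12},\Sigma_{12}'$, of the indicated lengths. The action of $G_0$ on an invariant curve of degree at most $17$ is generically free (Lemmas 6.3 and 6.4).
\item[(b)] There is a pencil $\cP$ of $G_0$-invariant cubic sections. Its base curve $B$ is irreducible of degree $18$, and singular along $\Sigma_{12}\cup\Sigma_{12}'$. Two members have nodes at $\Sigma_5$ and at $\Sigma_5'$ respectively. Two members are singular along rational normal quartics $C_4\supset\Sigma_{12}$ and $C_4'\supset\Sigma_{12}'$ respectively. The others are smooth and miss $\Sigma_5\cup\Sigma_5'$ (Section 6.2 and Lemma 6.8).
\item[(c)] In the two non-normal members, no curve other than $C_4$ and $C_4'$ is a non-canonical center of a $G_0$-pair (Lemma 6.17).
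\item[(d)] If no curve is a non-canonical center of a $G_0$-pair, then the pair is canonical away from $\Sigma_5\cup\Sigma_5'$ (Proposition 6.22).
\item[(e)] If a smooth $G_0$-invariant curve of degree $10$ and genus $6$ is a non-canonical center, then its blowup starts a Sarkisov link to a smooth quadric with the nonstandard action (Lemma 6.13). The blowup of $C_4\cup C_4'$ starts a $G$-Sarkisov link, which is a non-biregular involution of $X$ (Section 8.2).
\end{itemize}

The list of reducible curves in \cite[Lemma 6.5]{PZ} omits orbits of ten lines. These exist, since $\bC^5$ restricts to $\fS_3$ as $\mathbf1\oplus V_2^{\oplus2}$, which contains two isotropic copies of $V_2$. We therefore determine the one-dimensional centers by an argument that needs no such list. It can replace the case analysis in \cite[Proposition 6.6]{PZ}.

\begin{lemm}\label{lemm:K3}
Let $(X,D)$ be a $G_0$-pair, and let $C\ne C_4,C_4'$ be a $G_0$-irreducible curve with $\mult_CD>1$. Then $C$ is smooth and irreducible, of degree $8$ and genus $0$, or of degree $10$ and genus $6$. It lies on a smooth surface $S\in\cP$, and $3H-C$ is nef on $S$.
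\end{lemm}
\begin{proof}
Put $d=\deg C\le17$. A general orbit in $C$ has length $60>3d$, so $C$ lies in some $S\in\cP$. This surface is normal by (c).

Let $F\subset S$ be any invariant curve of degree $f\le17$. Then $3f=F\cdot B$ is a sum of orbit lengths $12$, $20$, $30$. An orbit of length $12$ in $F$ contributes at least $24$, and at least $48$ if $F$ is singular there. Hence $f\in\{8,10,12,16\}$. If $f=10$, then $F$ contains no orbit of length $12$. If $f=8$ or $12$, it contains exactly one and is smooth there.

We use two more facts. The $G_0$-invariant Picard rank of a smooth K3 surface is at most $2$, see \cite[Proposition 6.7.3]{CS}. Also, $H^0(\cO_S(2))$ has no nonzero invariant vector, since $X$ is the only invariant quadric.

\emph{The surface $S$ is smooth.} Otherwise let $E_1,\dots,E_5$ be the exceptional curves of its minimal resolution. The strict transform of $C$ has class $\frac d6H-k\sum E_i$. Its intersection $2k$ with $E_1$ is even, since the orbits of $\fA_4$ on $\bP^1$ have even length. Thus $\frac d6H$ is integral. As $H^2=6$, this gives $d=12$ and $C\in|2H|$, which is impossible.

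\emph{A lower bound.} Put $N=3H-C$ and $e=N\cdot H=18-d$, so that $N^2=54-6d+C^2$. The class $N$ is big, because $3H-mC$ is effective for some $m>1$. We claim that
\begin{equation}\label{eqn:zar}
N^2>-e^2/5 .
\end{equation}
This is clear if $N$ is nef. Otherwise, by the bound on the Picard rank, the negative part of the Zariski decomposition of $N$ is $\alpha F$ for a single $G_0$-irreducible curve $F$. Let $F$ have degree $f$ and $r$ components. Then $N^2>\alpha^2F^2\ge-2r\alpha^2$ and $\alpha f<e$. We have $f\ge\max(8,r)$ and $r\notin\{7,8,9\}$, so $f^2\ge10r$. This proves \eqref{eqn:zar}.

\emph{We have $N^2\ge0$.} Write $C^2=-\chi_{\mathrm{top}}(C')+2\delta$, where $C'$ is the normalization and $\delta$ is the sum of the local delta invariants. The Hurwitz formula and the description of the orbits of length $12$ give
$$
C^2\equiv8\bmod10\quad\text{if }d=8\text{ or }12,\qquad C^2\equiv0\bmod10\quad\text{if }d=10.
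$$
If $d=8$, then $C$ is irreducible, so $N^2\ge4$. If $d=12$, then $10$ divides $N^2$. So \eqref{eqn:zar} gives $N^2\ge0$ for $d=12$, and also for $d=16$. If $d=10$, then \eqref{eqn:zar} and the Hodge index theorem give $C^2\in\{0,10\}$. A singular $C$ would have $C^2\ge-20+40$, and a smooth reducible one would have $C^2\le-10$. Since $\fA_5$ does not act on an elliptic curve, $C$ is smooth of genus $6$, and $N^2=4$.

\emph{Conclusion.} Now $h^0(N)\ge2$. The mobile part of $|N|$ has degree at least $3$, since $S$ is not uniruled. A nonzero fixed part would have degree at least $8$. As $e\le10$, there is no fixed part. So $N$ is nef and big, and $0<N^2\le e^2/6$. This excludes $d=12$ and $d=16$.

If $d=8$, then $C^2=-2$ or $8$. In the second case $2H-C$ has square $0$, degree $4$ and no fixed part, so $|2H-C|$ is an elliptic pencil. It gives a two-dimensional, hence trivial, subrepresentation of $H^0(\cO_S(2))$, which is impossible. So $C$ is a smooth rational curve.
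\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ns}]
By (e), $X$ is not superrigid. Let $\cM$ have minimal degree among its transforms by $G$-birational self-maps. We show that the $G$-pair $(X,D)$ is canonical. Every subgroup of order $10$ in $G$ lies in $G_0$. So odd permutations exchange $\Sigma_{12}$ with $\Sigma_{12}'$, and $C_4$ with $C_4'$.

A Sarkisov link from $X$ to itself that starts by blowing up a non-canonical center lowers the degree of $\cM$, see the proof of \cite[Proposition 8.2]{PZ}. This excludes $C_4\cup C_4'$. A center of degree $10$ is $G$-invariant, since $20>17$. The link in (e) is determined by this curve, so it is $G$-equivariant, and it ends at a quadric with the action of $\fS_5^\ns$. Thus this case is excluded too.

Let $C$ be a center of degree $8$, and put $m=\mult_CD$. It is a smooth rational curve and contains one orbit of length $12$. Its image $C'$ under an odd permutation contains only the other one. Let $E$ be the exceptional divisor of the blowup of $C$. The strict transform of $S$ has class $3H-E$, and this class is nef on it by Lemma~\ref{lemm:K3}. Hence $3H-E$ is nef, and for the strict transform $\widetilde C'$ of $C'$ we get
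$$
0\le m^2(24-E\cdot\widetilde C')\le(3H-mE)^2(3H-E)=54-48m-2m^2<4 .
$$
So $20<E\cdot\widetilde C'\le24$. But this number is a sum of orbit lengths $20$, $30$, $60$, a contradiction.

By (d), only $\Sigma_5$ and $\Sigma_5'$ remain. A subgroup $\fA_4$ acts on $\bC^5$ by its two nontrivial characters and its three-dimensional irreducible representation. So it fixes two points $P\in\Sigma_5$ and $P'\in\Sigma_5'$, and its only invariant hyperplanes are the tangent hyperplanes at these points. The group $\fS_4$ exchanges the two characters, so $\Sigma_5\cup\Sigma_5'$ is one $G$-orbit. If the pair is not canonical, then $D$ has multiplicity greater than $2$ at all ten points, by Lemma~\ref{lemm:mult}.

The four points of $\Sigma_5\setminus P$ span a hyperplane not containing $P$, which must be the tangent hyperplane at $P'$. It cuts out a cone $\bP(1,1,2)$ with vertex $P'$ and coordinates $u,v,w$. The four points lie on distinct rulings, since otherwise the points of $\Sigma_5$ would be pairwise orthogonal by $2$-transitivity. So for a general linear form $\ell(u,v)$, there is a unique cubic form $c(u,v)$ such that the curve $\Gamma=\{w\ell=c\}$ contains them. As they are not coplanar, $\ell$ does not divide $c$. We obtain infinitely many twisted cubics $\Gamma$ through the four points and $P'$. A general one gives $9=D\cdot\Gamma>10$, a contradiction.
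\end{proof}

\section{Actions of $\fS_4$}\label{sect:S4}

Let $G=\fS_4\subset\SO_3$ be the rotation group of the cube, and $K$ its normal Klein subgroup. For a homomorphism $\rho\colon G/K\to\OO_2$, let $X_\rho$ be the quadric on which $g$ acts by $(\rho(g),g)\in\OO_2\times\SO_3$.

\begin{prop}\label{prop:S4}
If the image of $\rho$ contains a reflection, then $X_\rho$ is not linearizable.
\end{prop}

Blowing up a fixed point and blowing up an invariant rational curve both increase $\nu_G$ by $2$. We first construct a number that tells them apart.

\subsection{An auxiliary count}
Let $G$ act faithfully on $\bP^1$, and let $U\subset\bP^1$ be the open set where $K$ acts freely. The diagonal copy of $K$ is normal in $G\times_{G/K}G$. Let $\widehat G$ be the quotient group. For a smooth projective $G$-variety $Y$, possibly disconnected and with non-faithful action, $\widehat G$ acts on the smooth variety $(Y\times U)/K$.

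A \emph{model} for $Y$ is a smooth projective $\widehat G$-equivariant compactification $\cY$ of $(Y\times U)/K$ on which the projection to $\bP^1/K$ is a morphism. Put
$$
\mu(Y)=\nu_{\widehat G}(\cY).
$$

\begin{lemm}\label{lemm:mu}
The number $\mu(Y)$ does not depend on the model. If $\widetilde Y\to Y$ is the blowup of a smooth invariant subvariety $Z$ of pure codimension $r\ge2$, then $\mu(\widetilde Y)=\mu(Y)+(r-1)\mu(Z)$.
\end{lemm}
\begin{proof}
By equivariant weak factorization \cite{AKMW}, two models are connected by blowups and blowdowns over $\bP^1/K$, with smooth centers lying over the complement of $U/K$. This complement consists of three points, which $\widehat G$ permutes transitively. So no component of a center is invariant, and the first claim follows from Theorem~\ref{theo:atoms}.

For the second, choose a model for $Y$ in which the closure of $(Z\times U)/K$ is smooth. This closure is a model for $Z$, and blowing it up gives a model for $\widetilde Y$. Apply Theorem~\ref{theo:atoms} again.
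\end{proof}

\begin{lemm}\label{lemm:values}
Let $Z$ be smooth, projective and $G$-irreducible, and let $Z_0$ be a component.
\begin{enumerate}
\item If $Z$ is a point, then $\mu(Z)=2$.
\item If $Z=\bP^1$ with the faithful action, then $\mu(Z)=3$.
\item If $Z_0$ has stabilizer $\fS_3$, then $\mu(Z)=\nu_{\widehat G}(Z_0\times\bP^1)$, where $\widehat G$ acts on $Z_0$ through $\fS_3$. This is $2$ if $Z_0$ is a point, and $4$ if $Z_0=\bP^1$.
\item If the stabilizer of $Z_0$ is neither $G$ nor a copy of $\fS_3$, then $\mu(Z)=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
In (1) a model is $\bP^1/K$. In (3), $K$ permutes the components simply transitively, so $Z_0\times\bP^1$ is a model. In (4), $K$ is not transitive on the components, so a model has no invariant component.

For (2), realize $\bP^1$ as the conic $u_1^2+u_2^2+u_3^2=0$, with $G$ acting by signed permutations. For $(v,u)\in Z\times U$, put $a_i=u_i^2$ and $w_i=v_i/u_i$. This identifies $(Z\times U)/K$ with the open subset $a_1a_2a_3\ne0$ of the surface
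$$
\Big\{\sum a_i=\sum a_iw_i^2=0\Big\}\subset\bP^2_a\times\bP^2_w .
$$
This surface is a model. It is the blowup of $\bP^2_w$ at the four points $[1:\pm1:\pm1]$, which $\widehat G$ permutes transitively. Hence $\mu(Z)=\nu_{\widehat G}(\bP^2)=3$.
\end{proof}

\subsection{A birational invariant}
For a smooth projective rational threefold $Y$ with a faithful $G$-action, put
$$
I(Y)=\nu_G(Y)-4\nu_{\fS_3}(Y)+2\mu(Y)+2|Y^G| .
$$
Faithful three-dimensional representations of $G$ are irreducible. So $Y^G$ is finite, no smooth invariant curve meets it, and the exceptional plane over a fixed point contains no fixed point. Also, $G$ acts faithfully on every smooth invariant irreducible curve. Otherwise $K$ would act trivially on the curve, and by two distinct nontrivial characters on its normal bundle, whereas $G$ permutes the three nontrivial characters transitively.

\begin{lemm}\label{lemm:I}
If $Y$ and $Y'$ are $G$-birational and $H^3(Y,\bQ)=H^3(Y',\bQ)=0$, then $I(Y)=I(Y')$.
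\end{lemm}
\begin{proof}
Connect $Y$ and $Y'$ by blowups and blowdowns of smooth $G$-irreducible centers \cite{AKMW}. By Theorem~\ref{theo:atoms} and Lemmas~\ref{lemm:mu} and~\ref{lemm:values}, a blowup changes the four terms as follows.
$$
\begin{array}{l|cccc}
\text{center}&\nu_G&\nu_{\fS_3}&\mu&|Y^G|\\\hline
\text{a fixed point}&2&2&4&-1\\
\text{an invariant rational curve}&2&2&3&0\\
\text{four points with stabilizers }\fS_3&0&2&4&0\\
\text{four rational curves with stabilizers }\fS_3&0&2&4&0\\
\text{any other orbit of points or rational curves}&0&0&0&0\\
\text{an orbit $Z$ of irrational curves}&0&0&\mu(Z)&0
\end{array}
$$
Only the last row can change $I$. Such a blowup multiplies the intermediate Jacobian by the Jacobian $J(Z)$. Principally polarized abelian varieties decompose uniquely into indecomposable factors \cite{CG}, and $J(Y)=J(Y')=0$. So each isomorphism class of $J(Z)$, with its polarization and $G$-action, occurs equally often among the blowups and the blowdowns.

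It remains to see that this class determines $\mu(Z)$. It determines the stabilizer of a component $Z_0$. If the stabilizer is $G$, then $Z$ has genus at least $2$, since $\fS_4$ does not act faithfully on an elliptic curve. Torelli's theorem then recovers $Z$ with its action. If the stabilizer is $\fS_3$, we recover $Z_0$ and the action on its cohomology, and these determine $\nu_{\widehat G}(Z_0\times\bP^1)$. In all other cases $\mu(Z)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:S4}]
Let $X_1$ correspond to the trivial homomorphism. It has two fixed points $[1:\pm\sqrt{-1}:0:0:0]$, so it is linearizable. The quadric $X_\rho$ has none.

A faithful four-dimensional representation $W$ of $G$ is the sum of a character and an irreducible representation. Projection from the fixed point and Hilbert's Theorem 90 show that $\bP(W)$ is $G$-birational to $\bP^2\times\bP^1$, with the action through $\SO_3$ on the first factor and the trivial action on the second. So if $X_\rho$ is linearizable, it is $G$-birational to $X_1$.

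The group $K$ acts in the same way on $X_\rho$ and $X_1$. Blow up $X\times\bP^1$ along the fixed loci of its three involutions, which are smooth and pairwise disjoint, and divide by $K$. The result $\cY$ is smooth, and is a model for both actions. The two actions of $\widehat G$ on $\cY$ differ by elements of $\OO_2$.

Now $\OO_2$ acts trivially on $H^*(X)$. The fixed locus in $X$ of an involution in $K$ consists of a conic and two points, and $\OO_2$ preserves each of these three components. Therefore $\OO_2$ acts trivially on $H^*(\cY)$. It follows that $\nu_G$, $\nu_{\fS_3}$ and $\mu$ take the same values on $X_\rho$ and $X_1$. Thus $I(X_1)-I(X_\rho)=4$, and by Lemma~\ref{lemm:I} the two actions are not birational.
\end{proof}

\section{Actions normalizing a one-dimensional torus}\label{sect:torus}

\subsection{Groups of type (II)}

\begin{prop}\label{prop:II}
If $G$ has type {\rm(II)} and $X^G=\emptyset$, then its action is not linearizable.
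\end{prop}
\begin{proof}
Let $A\subset\OO_2$ and $P\subset\SO_3$ be the projections of $G$, and let $A_0,P_0$ be its intersections with the factors. Since $X^G=\emptyset$, the group $A$ contains a reflection. Since $P/P_0\simeq A/A_0$ is not polyhedral, $P_0$ contains a Klein group $K$. If $A_0$ contains a reflection $s$, then $\langle s\rangle\times K$ acts on $\bC^5$ by five distinct real characters. It has no fixed point on $X$, and we are done.

So let $A_0\subset\SO_2$. The determinant of $\OO_2$ then induces a surjection $P/P_0\to C_2$. Hence $P=\fS_4$, the subgroup $K$ is normal in $G$, and $A/A_0$ is $C_2$ or $\fS_3$. Suppose that $X$ is $G$-birational to $\bP(W)$. The subgroup $G\cap(\SO_2\times\fA_4)$ permutes the three nontrivial characters of $K$ transitively, so each character of $K$ occurs once in $W$. This subgroup centralizes $A_0$. Thus $A_0$ acts by scalars on $W^K$ and on its $G$-invariant complement, and so $A_0$ is central in $G$. Reflections invert $A_0$, whence $|A_0|\le2$.

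It follows that $A=A_0\times A'$, where $A'$ is $C_2$ or $\fS_3$ and contains a reflection. The preimage of $A'$ in $G$ is a group $\fS_4$ acting as in Proposition~\ref{prop:S4}. This is a contradiction.
\end{proof}

\subsection{Groups of type (III)}
The next lemma is an elementary variant of the incompressible symbols used in \cite{TYZ}. Points are counted as rational varieties.

\begin{lemm}\label{lemm:central}
Let $z$ be a central involution in a finite group $G$, and suppose that no quotient of $G$ by a central subgroup embeds in $\PGL_2$. For smooth projective threefolds $Y$ with a faithful $G$-action, the number $n(Y)$ of $G$-invariant rational components of $Y^z$ is an equivariant birational invariant.
\end{lemm}
\begin{proof}
Let $\widetilde Y\to Y$ be the blowup of a smooth invariant center $Z$. For a component $Z'$ of $Z^z$, let $N^-$ be the $(-1)$-eigenbundle of $z$ in $N_{Z/Y}|_{Z'}$. The components of $\widetilde Y^z$ are the non-empty varieties $\bP(N^-)$, and the strict transforms of the components of $Y^z$ not contained in $Z$. A non-empty $\bP(N^-)$ is invariant and rational exactly when $Z'$ is. So $n$ can change only if some invariant rational $Z'$ is properly contained in a component of $Y^z$.

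If $Z'$ is a point, then $T_{Z'}Y$ is the sum of two eigenspaces of $z$, of dimensions $1$ and $2$. The kernel of the action of $G$ on the projectivization of the second acts by scalars on both, so it is central. If $Z'\simeq\bP^1$, then $N_{Z'/Y}$ is the sum of two eigenbundles of rank one. The kernel of the action on $Z'$ acts faithfully on $N_{Z'/Y}$, and by scalars on both summands, so again it is central. Both cases contradict the hypothesis. We conclude by weak factorization.
\end{proof}

\begin{prop}\label{prop:III}
Let $G$ have type {\rm(III)} and preserve no line in $X$. Its action is linearizable if and only if $G\simeq\GL_2(\bF_3)$.
\end{prop}
\begin{proof}
The group $R$ is not cyclic, since otherwise $G$ would preserve a line in $Q$. Since $L/L_0\simeq R/R_0$ is not polyhedral, we have $L_0\supset K$ and $z\in G$. Now $X^z=Q$, whereas $z$ has two eigenspaces in $W$ whenever $G$ acts faithfully on $\bP(W)$. So if Lemma~\ref{lemm:central} applies, then $n(X)=1$ and $n(\bP(W))=2$, and the action is not linearizable. In this case $G\not\simeq\GL_2(\bF_3)$.

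Suppose instead that $G/Z\subset\PGL_2$ for a central subgroup $Z$. As $L$ has trivial center, $G/Z$ maps onto $L$, and hence is isomorphic to $L$. Let $\widetilde R_0\subset\widetilde R$ be the preimages of $R_0\subset R$ in $\SL_2$. Then $Z=1\times\widetilde R_0$, so $\widetilde R_0$ is central in the non-abelian group $\widetilde R$. Thus $R_0=1$, which forces $L=\fS_4$ and $R=\fS_3$. The group $G$ is a double cover of $\fS_4$ that contains a quaternion group, and transpositions lift to involutions. So $G\simeq\GL_2(\bF_3)$.

We now linearize this action. Let $T\subset\SL_2$ be the torus normalized by $\widetilde R$. Write $\widetilde R=\mu_3\rtimes\langle s\rangle$, where $\mu_3\subset T$ and $s^2=-1$. For $(a,b)\in G$ with $b=ts^k$ and $t\in\mu_3$, the formula $x\mapsto axs^{-k}$ defines a second faithful action of $G$ on $X$. Its projection to the second factor is cyclic, so it preserves a line and is linearizable.

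Both actions induce the same faithful action of $\overline G=\fS_4$ on $\SL_2/T$. Let $\overline G$ act on $T$ by $\tau\mapsto s^k\tau b^{-1}$. This is the action of $\fS_3$ generated by $\tau\mapsto\zeta_3\tau$ and $\tau\mapsto\tau^{-1}$, which is birational to the projectivization of its two-dimensional irreducible representation. By the normal basis theorem, there is an equivariant rational map $\phi\colon\SL_2/T\dashrightarrow T$. The map $\Phi(x)=x\,\phi(xT)$ is birational, with inverse $x\mapsto x\,\phi(xT)^{-1}$, and
$$
\Phi(axs^{-k})=axs^{-k}\cdot s^k\phi(xT)b^{-1}=a\,\Phi(x)\,b^{-1}.
$$
So the two actions are birational.
\end{proof}

\section{Proof of Theorems \ref{theo:solid}, \ref{theo:pliability} and \ref{theo:lin}}\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{theo:solid}]
Lemma~\ref{lemm:nonsolid} gives (1)$\Rightarrow$(3). It also shows that a group as in (3) has one of the types (IV)--(VII), with $F\ne C_5,\fD_5$ in type (IV). Each of these groups satisfies (2).

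The quadric is solid for the four groups in (2), by Propositions~\ref{prop:96} and~\ref{prop:mon} and by \cite[Theorems 1.1 and 1.2]{PZ}. Solidity passes from a subgroup to $G$. Indeed, given a $G$-Mori fibre space over a base of positive dimension, we can run the minimal model program for the subgroup over that base. This proves (2)$\Rightarrow$(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:pliability}]
As above, $G$ has one of the types (IV)--(VII), with $F\ne C_5,\fD_5$ in type (IV). By Propositions~\ref{prop:96}, \ref{prop:mon} and~\ref{prop:st}, every $G$-pair is canonical unless $G$ is one of the four listed groups. Three of them are covered by \cite[Theorems 1.1 and 1.2]{PZ} and \cite[Theorem 3.1]{CSZ}, and the fourth by Proposition~\ref{prop:ns}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lin}]
By Lemma~\ref{lemm:line}, we may assume that $G$ preserves no point or line in $X$. Type (I) is excluded by hypothesis, and type (III) is Proposition~\ref{prop:III}.

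No group of the remaining types is linearizable. For type (II) this is Proposition~\ref{prop:II}. In type (IV), the abelian subgroup $C_2^4$ has no fixed point. In types (V)--(VII), $X$ is $G$-solid, and $\bP^3$ is not among the Mori fibre spaces in Theorem~\ref{theo:pliability}.

Finally, none of these groups is isomorphic to $\GL_2(\bF_3)$. A group of type (II) has a normal subgroup isomorphic to $K$, $\fA_4$, $\fS_4$ or $\fA_5$, and $\GL_2(\bF_3)$ has none. The groups of types (IV)--(VII) have order at least $60$.
\end{proof}

\end{document}
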